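\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{plineq}{Pr\'ekopa--Leindler inequality}
\newtheorem*{steinitz}{Steinitz's theorem}
\newtheorem*{wilson}{Wilson's theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ipr}[2]{\langle#1,#2\rangle}
\newcommand{\Cu}{\overline{\mathcal{C}}}
\newcommand{\CBu}{\overline{\mathcal{CB}}}
\newcommand{\CWu}{\overline{\mathcal{CW}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{Sharp bounds for sets of unit vectors with small subset sums}
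\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Cu(k,d)$ be the largest number of unit vectors in a $d$-dimensional normed space such that any $k$ of them have a sum of norm at most $1$. Swanepoel proved that the maximum is $\max\{k+1,2d\}$ if the vectors are also required to sum to zero. We prove a sharp inequality that needs no balancing hypothesis. It gives $\Cu(k,d)=2d$ for $\sqrt{d/2}\leq k\leq 2d-\sqrt{d/2}$, a range that is exact for infinitely many $d$ and asymptotically exact at both ends for all $d$. We also find the asymptotics of $\Cu(k,d)$ on both sides of this range.

The three conjectures and the question in Swanepoel's paper are settled. The equality $\Cu(k,d)=k+1$ holds for all $k\geq 2d-1$ if and only if $d\leq 6$, and its true threshold is exponential in $d$. Weak balancing can replace strong balancing in all dimensions if and only if $k\leq 3$. The conjectured bound $\max\{k+1,d+1\}$ for balanced families in strictly convex spaces is true. For the lower bounds we show that the Welch bound is asymptotically attained by real unit vectors at every redundancy greater than~$1$.
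\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Notation}
Throughout, $k,d\geq 2$ are integers and $[m]=\{1,\dots,m\}$. A \emph{Minkowski space} $X$ is a finite-dimensional real normed space. A \emph{dual unit vector} of $x\in X$ is a functional $x^*$ of norm $1$ with $x^*(x)=\norm{x}$. In $\R^m$ we write $e_i$ for the standard basis vectors, $\one$ for the all-ones vector, and $a(I)=\sum_{j\in I}a_j$ for $a\in\R^m$ and $I\subseteq[m]$. The all-ones matrix is $J$.

When $2\leq k\leq m-2$ we put
\[
\ell=m-k,\qquad h=\min\{k,\ell\},\qquad \Lambda=4h(h-1)\frac{k+1}{k-1}.
\]
Thus $\Lambda>8$ always, and $\Lambda=4k(k+1)$ if $k\leq\ell$.

\section{Introduction}
\begin{definition}
A family $x_1,\dots,x_m$ in a Minkowski space is \emph{$k$-collapsing} if $\norm{\sum_{i\in I}x_i}\leq 1$ for every $k$-element set $I\subseteq[m]$. It is \emph{strongly balanced} if $\sum_i x_i=0$, and \emph{weakly balanced} if $\sum_i\lambda_ix_i=0$ for some $\lambda_1,\dots,\lambda_m>0$.

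Let $\Cu(k,d)$ be the largest size of a $k$-collapsing family of unit vectors in any $d$-dimensional Minkowski space. Define $\CBu(k,d)$ and $\CWu(k,d)$ likewise for strongly and for weakly balanced families.
\end{definition}
These numbers do not change if vectors of norm at least $1$ are allowed (see Lemma~\ref{lem:matrix}). The vectors $\pm e_i$ in $\ell_\infty^d$ and the vertices of a regular $(k+1)$-gon show that
\begin{equation}\label{eq:trivial}
\max\{k+1,2d\}\leq\CBu(k,d)\leq\CWu(k,d)\leq\Cu(k,d).
\end{equation}
We study when these inequalities are equalities, and what happens when they are not.

\subsection{Previous work}
Collapsing and balancing conditions come from the work of Lawlor and Morgan \cite{LM} on shortest networks. F\"uredi, Lagarias and Morgan \cite{FLM} proved that $\CWu(2,d)=2d$, that $2d$ may be replaced by $d+1$ in strictly convex spaces, and that $\Cu(2,d)$ grows exponentially. The general case was taken up by Swanepoel \cite{Sw}, whose statements we cite by their numbers in the arXiv version. His main result is that the first inequality in \eqref{eq:trivial} is tight.

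\begin{theorem}[Swanepoel {\cite[Theorem 20]{Sw}}]\label{thm:Sw}
$\CBu(k,d)=\max\{k+1,2d\}$.
\end{theorem}

Without balancing he obtained the following \cite[Theorems 23--27]{Sw}.
\begin{itemize}
\item $\Cu(k,d)=2d$ for $(\sqrt6-2)d+O(1)\leq k\leq 2d-\sqrt{d/2}$.
\item $\Cu(k,d)\leq 2d(k-1)^2/(k^2-d)$ for $\sqrt d<k\leq (d+1)/2$. For $k=c\sqrt d$ with $c\leq 1$ his bounds are polynomials in $d$ of degree at least $2$.
\item $\Cu(k,d)\leq k+\sqrt{d/2}+O(1)$ for $k>2d-\sqrt{d/2}$.
\item $\Cu(k,d)=k+1$ for $k\geq Cd^{d+2}$, with $C$ an absolute constant, and also for $k\geq 2d-1$ when $d\leq 5$.
\end{itemize}
He stated three conjectures and a question \cite[Conjectures 21, 28, 29 and Question 22]{Sw}.
\begin{enumerate}
\item[(A)] In a strictly convex $d$-dimensional space, a strongly balanced $k$-collapsing family of vectors of norm at least $1$ has at most $\max\{k+1,d+1\}$ members.
\item[(B)] $\Cu(k,d)=k+1$ for $k\geq 2d-1$.
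\item[(C)] $\Cu(k,d)=2d$ for $2d-\sqrt{d/2}\leq k\leq 2d-2$.
\item[(Q)] Is $\CWu(k,d)=\max\{k+1,2d\}$?
\end{enumerate}
We know of no later progress on these bounds or problems.

\subsection{Overview of new results}
Our main result is the following inequality.

\begin{theorem}\label{thm:main}
Let $2\leq k\leq m-2$ and $m>2d$. If a $d$-dimensional Minkowski space contains a $k$-collapsing family of $m$ vectors of norm at least $1$, then
\[
4h(h-1)\frac{k+1}{k-1}\leq\frac{m(d-1)}{m-d},\qquad\text{where } h=\min\{k,m-k\}.
\]
\end{theorem}

It removes the balancing hypothesis from Theorem~\ref{thm:Sw} already for $k$ of order $\sqrt d$, where previously $k$ had to be of order $d$.

\begin{theorem}\label{thm:range}
Let $k\leq 2d-1$ and $g=\min\{k,2d-k\}$.
\begin{enumerate}
\item If $2g(g+1)\geq d-1$, then $\Cu(k,d)=2d$. In particular, this holds for $\sqrt{d/2}\leq k\leq 2d-\sqrt{d/2}$.
\item If $2g(g-1)\geq d+2$, then every $k$-collapsing family of $2d$ vectors of norm at least $1$ in dimension $d$ consists of a basis of unit vectors and its negative.
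\item If $k\leq d<(2k+1)^2$, then
$\displaystyle\Cu(k,d)\leq\max\Bigl\{2d,\frac{4k(k+1)d}{(2k+1)^2-d}\Bigr\}$.
\end{enumerate}
\end{theorem}

The fraction in (3) is exactly the bound of van Lint and Seidel \cite{vLS} for Euclidean equiangular lines with angle $\arccos\frac1{2k+1}$. Parts (1) and (3) are both sharp.

\begin{theorem}\label{thm:hadamard}
Suppose that there is a Hadamard matrix of order $2t\geq 4$.
\begin{enumerate}
\item If $d\geq 2t^2$, then $\Cu(k,d)>2d$ whenever $k<t$ or $k>2d-t$. Hence, for $2t^2\leq d\leq 2t^2+2t+1$,
\[
\Cu(k,d)=2d\quad\text{if and only if}\quad t\leq k\leq 2d-t.
\]
\item If $k=t-1\geq 2$, then $\Cu\bigl(k,(k+1)(2k+1)\bigr)=4(k+1)^2$.
\end{enumerate}
\end{theorem}

Taking $t=4$ and $k=2d-2$ disproves (C) for every $d\geq 32$. Conjecture (B) fails by a much wider margin.

\begin{theorem}\label{thm:large}\mbox{}
\begin{enumerate}
\item If $d\leq 6$, then $\Cu(k,d)=\max\{k+1,2d\}$ for all $k$. If $d\geq 7$, then $\Cu(4d-14,d)\geq 4d-12$. So \textup{(B)} holds if and only if $d\leq 6$.
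\item If $d$ is sufficiently large, then $\Cu(k,d)\geq k+2$ for all $k\leq 1.15^d$.
\item If $k\geq 6d\,4^d$, then $\Cu(k,d)=k+1$.
\end{enumerate}
\end{theorem}

Paley \cite{Paley} constructed a Hadamard matrix of order $p+1$ for each prime $p\equiv3\pmod 4$. By the prime number theorem for arithmetic progressions, the ratio of consecutive Hadamard orders therefore tends to $1$. The last three theorems now give the following picture.

\begin{corollary}
Let $\eps>0$ and let $d$ be sufficiently large. The equality $\Cu(k,d)=\max\{k+1,2d\}$
\begin{itemize}
\item fails for $2\leq k\leq(1-\eps)\sqrt{d/2}$,
\item holds for $\sqrt{d/2}\leq k\leq 2d-\sqrt{d/2}$,
\item fails for $2d-(1-\eps)\sqrt{d/2}\leq k\leq 1.15^d$,
\item holds for $k\geq 6d\,4^d$.
\end{itemize}
\end{corollary}

Theorem~\ref{thm:main} stays asymptotically sharp well into the two ranges of failure, even for weakly balanced families.

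\begin{theorem}\label{thm:asymptotic}
Let $d\to\infty$ and $k=k(d)$. The following hold for $\Cu(k,d)$, and also with $\CWu(k,d)$ in its place.
\begin{enumerate}
\item If $k/\sqrt d\to c$, where $\frac12<c\leq\frac1{\sqrt2}$, then
$\displaystyle\Cu(k,d)\sim\frac{4c^2}{4c^2-1}\,d$.
\item If $2d-\sqrt{d/2}\leq k\leq\frac12d^{3/2}$, then
$\displaystyle\Cu(k,d)-k\sim\frac12\sqrt{\frac{kd}{k-d}}$.
\end{enumerate}
\end{theorem}

The lower bounds rest on a Euclidean result. Let $\kappa(m,d)$ be the minimum of $\max_{i\neq j}\abs{\ipr{u_i}{u_j}}$ over all unit vectors $u_1,\dots,u_m\in\ell_2^d$. We show that Welch's lower bound \cite{Welch} for this quantity is asymptotically attained, whatever the limit of $m/d$ in $(1,\infty)$.

\begin{theorem}\label{thm:welch}
Let $d\to\infty$, and let $m=m(d)$ satisfy $\liminf m/d>1$ and $m\leq\frac23d^{3/2}$. Then $\kappa(m,d)\sim\sqrt{1/d-1/m}$.
\end{theorem}

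Finally, we answer (Q) and prove (A).

\begin{theorem}\label{thm:weak}
$\CWu(3,d)=2d$ for all $d$. For each $k\geq 4$ and all sufficiently large $d$,
\[
\CWu(k,d)\geq\Bigl(1+\frac1{8(k+1)^2}\Bigr)^{d-1}.
\]
\end{theorem}

\begin{theorem}\label{thm:strict}
A strongly balanced $k$-collapsing family of vectors of norm at least $1$ in a strictly convex $d$-dimensional space has at most $\max\{k+1,d+1\}$ members.
\end{theorem}

As noted in \cite{Sw}, this bound is best possible.

Some gaps remain. We do not determine the base of the exponential threshold in Theorem~\ref{thm:large}, nor the size of $\Cu(k,d)-k$ for $k$ between $\frac12d^{3/2}$ and that threshold. For fixed $k$, the bounds of \cite{Sw} on $\log\Cu(k,d)$ still differ by a factor of order $\log k$. By \cite[Lemma 48]{Sw}, removing this factor from the upper bound would remove, for Gram matrices, the logarithm in Alon's bound on the rank of perturbed identity matrices \cite{Alon}. See \cite{Milo} for a recent discussion of that gap.

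\subsection{Organisation of the paper}
Section~\ref{sec:matrix} recalls the matrix formulation of \cite{Sw} and describes the possible rows. In Section~\ref{sec:upper} we prove Theorems~\ref{thm:main} and~\ref{thm:range}. The new step there is to translate the family by a suitable multiple of its centroid before estimating the rank. Section~\ref{sec:volume} proves Theorem~\ref{thm:large}(3) by a volume argument. Section~\ref{sec:balance} contains the proofs of Theorem~\ref{thm:strict} and of the case $k=3$ of Theorem~\ref{thm:weak}. In Section~\ref{sec:lower} we prove Theorem~\ref{thm:hadamard} and the rest of Theorem~\ref{thm:large}. Section~\ref{sec:welch} proves Theorems~\ref{thm:asymptotic} and~\ref{thm:welch} and completes the proof of Theorem~\ref{thm:weak}.

\section{Admissible matrices and their rows}\label{sec:matrix}
Let $2\leq k\leq m-2$. For $i\in[m]$ let $R_i$ be the set of all $a\in\R^m$ such that $a_i>0$ and $\abs{a(I)}\leq a_i$ for every $k$-set $I$. Call an $m\times m$ matrix \emph{$k$-admissible} if its $i$-th row lies in $R_i$ for each $i$. The next lemma is essentially \cite[Lemmas 38 and 39]{Sw}.

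\begin{lemma}\label{lem:matrix}\mbox{}
\begin{enumerate}
\item If $x_1,\dots,x_m$ is a $k$-collapsing family of vectors of norm at least $1$ in dimension $d$, with dual unit vectors $x_i^*$, then $[x_i^*(x_j)]$ is $k$-admissible and has rank at most $d$.
\item If $a\in R_i$, then $\abs{a_j}\leq a_i$ for all $j$.
\item If $A$ is $k$-admissible and $\rank A\leq d$, then some $d$-dimensional Minkowski space contains a $k$-collapsing family of $m$ unit vectors with the same linear dependences as the columns of $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is immediate. For (2), let $a_i=1$ and $j\neq i$. Two $k$-sets that differ by exchanging $i$ and $j$ give $1-a_j\leq 2$. At most $k-2$ entries other than $a_i$ are positive, so there are distinct $p,q\notin\{i,j\}$ with $a_p,a_q\leq 0$. Exchanging $\{i,j\}$ and $\{p,q\}$ gives $1+a_j\leq 2+a_p+a_q\leq 2$. For (3), divide each row by its diagonal entry and regard the columns as vectors in $\ell_\infty^m$. They are $k$-collapsing, have norm $1$ by (2), and span a space of dimension at most $d$.
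\end{proof}

Put $n=m-1$. For a vector $a$, regarded as an $i$-th row, define
\[
\mu=\frac1n\sum_{j\neq i}a_j,\qquad
\sigma=\Bigl(\frac1n\sum_{j\neq i}(a_j-\mu)^2\Bigr)^{1/2},\qquad
D=a_i-\mu,\qquad s=\sum_{j=1}^ma_j.
\]
As functions of $a$, the quantities $D$ and $s$ are linear and $\sigma$ is a seminorm. Also $s=D+m\mu$.

\begin{lemma}\label{lem:generators}
Every $a\in R_i$ is a positive linear combination of vectors of the following types:
\begin{enumerate}
\item[(I)] $e_i-e_j$, where $j\neq i$;
\item[(II)] $(k+1)e_i+(k-1)e_j-\one$, where $j\neq i$;
\item[(III)] vectors for which there are $\xi,\zeta\geq0$, not both $0$, with
\[
D=\xi+\zeta,\qquad\Lambda\sigma^2=4\xi\zeta,\qquad s=\xi-\frac{\ell-1}{k+1}\zeta.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We use the simplex from the proof of \cite[Lemma 43]{Sw}. We may assume that $i=m$ and $a_m=1$, and that the other entries are ordered. Then
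\[
a_1\geq\dots\geq a_n,\qquad a_1+\dots+a_{k-1}\leq 0,\qquad a_\ell+\dots+a_n\geq-1.
\]
These $n+1$ inequalities define a bounded subset of $\R^n$. Indeed, a non-increasing sequence whose first $k-1$ terms have mean at most $0$ and whose last $k$ terms have mean at least $0$ is zero. So it suffices to consider the vertices, at each of which at most one inequality is strict.

If $a_1=\dots=a_n$ at a vertex, the common value is $0$ or $-1/k$. Then $a$ has type (III), with $(\xi,\zeta)=(1,0)$ or $(0,1+1/k)$. At any other vertex both sum constraints are tight, and $a_1=\dots=a_t=\alpha>\beta=a_{t+1}=\dots=a_n$ for some $1\leq t<n$.

\emph{Case 1: $t\geq k-1$ and $t\geq\ell$.} Then $\alpha=0$ and $\beta=-1/(n-t)$, so $a$ is an average of vectors of type (I).

\emph{Case 2: $t\leq k-2$ and $t\leq\ell-1$.} Then $\beta=-1/k$ and $\alpha=(k-1-t)/(kt)$, so $ka$ is an average of vectors of type (II).

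\emph{Case 3: $k-1\leq t\leq\ell-1$.} Then $h=k$, $\alpha=0$ and $\beta=-1/k$. With $p=(n-t)/n$, the vector $ka$ has $D=k+p$, $\sigma^2=p(1-p)$ and $s=k-np$. It has type (III), with $\xi=k(1-p)$ and $\zeta=(k+1)p$.

\emph{Case 4: $\ell\leq t\leq k-2$.} Then $h=\ell$. After multiplying $a$ by a positive number we have $\alpha=k-1-t$, $\beta=-t$ and $a_m=t+(\ell-1)(k-1)$. With $p=t/n$ this gives $\mu=-\ell p$, $\sigma^2=(k-1)^2p(1-p)$ and
\[
D=(\ell-1)(k-1)+(n+\ell)p,\qquad s=(\ell-1)(k-1-np).
\]
This is type (III), with $\xi=(\ell-1)(k-1)(1-p)$ and $\zeta=\ell(k+1)p$.
\end{proof}

For the first two types we have
\[
\begin{array}{llll}
\text{(I):}& D=m/n,&\sigma^2=(m-2)/n^2,&s=0,\\[3pt]
\text{(II):}& D=k+1-(k-1)/n,&\sigma^2=(k-1)^2(m-2)/n^2,&s=k-\ell.
\end{array}
\]
In particular, $D>0$ for all three types, hence on $R_i$. In type (II) we have $D>k>(k-1)m/n$. Therefore
\begin{equation}\label{eq:ratios}
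\frac{\sigma^2}{D^2}=\frac{m-2}{m^2}\ \text{ in (I)},\qquad
\frac{\sigma^2}{D^2}<\frac{m-2}{m^2}\ \text{ in (II)},\qquad
\frac{\sigma^2}{D^2}\leq\frac1\Lambda\ \text{ in (III)}.
\end{equation}

\section{A tight upper bound without balancing}\label{sec:upper}
We use the standard rank inequality \cite[Lemma 41]{Sw} in a row-by-row form. Let $B$ be a real square matrix with non-zero rows $b^{(i)}$, and let $P$ be the orthogonal projection onto its row space. Since $b_{ii}=\ipr{Pe_i}{b^{(i)}}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:rank}
\rank B=\sum_i\norm{Pe_i}_2^2\geq\sum_i\frac{b_{ii}^2}{\norm{b^{(i)}}_2^2}.
\end{equation}
If equality holds, then $Pe_i$ is a multiple of $b^{(i)}$ for every $i$.

\begin{lemma}\label{lem:shift}
Let $A$ be an $m\times m$ matrix of rank at most $d$ whose $i$-th row has parameters $D_i>0$, $\sigma_i$ and $s_i$.
\begin{enumerate}
\item We have $\displaystyle d\geq\frac{m-1}{m}\sum_{i=1}^m\frac1{1+m\sigma_i^2/D_i^2}$.
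\item Let $\lambda>0$, $\theta\in\R$ and $\omega=(1+\lambda/m)^2/(\lambda+1)$. If every row satisfies
\begin{equation}\label{eq:cone}
\lambda\sigma^2+\omega(D-\theta s)^2\leq D^2,
\end{equation}
then $d\geq m(\lambda+1)/(m+\lambda)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\gamma\in\R$ the matrix $B=A-\gamma AJ$ has rank at most $d$. Its $i$-th row $b=a-\gamma s\one$ has the same $D$ and $\sigma$ as the row $a$ of $A$, so $b\neq0$. The mean of its off-diagonal entries is $\nu=(1/m-\gamma)s-D/m$, and
\[
b_i=D+\nu,\qquad\norm{b}_2^2=(D+\nu)^2+n(\sigma^2+\nu^2).
\]
For (1), take $\gamma=1/m$. Then $b_i=nD/m$ and $\norm b_2^2=nD^2/m+n\sigma^2$, and we apply \eqref{eq:rank}.

For (2), define $\gamma$ by $\lambda(1/m-\gamma)=(1+\lambda/m)\theta$. Then $D-\lambda\nu=(1+\lambda/m)(D-\theta s)$ in every row, and \eqref{eq:cone} becomes
\[
0\leq D^2-\lambda\sigma^2-\frac{(D-\lambda\nu)^2}{\lambda+1}
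=\frac{\lambda}{\lambda+1}\Bigl((D+\nu)^2-(\lambda+1)(\sigma^2+\nu^2)\Bigr).
\]
Hence $\norm b_2^2\leq b_i^2(m+\lambda)/(\lambda+1)$, and we apply \eqref{eq:rank} again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A$ be the matrix of Lemma~\ref{lem:matrix}(1). Suppose first that $\Lambda>m$. By \eqref{eq:ratios}, the inequality $\sigma<D/\sqrt m$ holds for all three types, hence for every row of $A$. Lemma~\ref{lem:shift}(1) then gives $d>(m-1)/2$, contrary to $m\geq 2d+1$.

So $m\geq\Lambda>8$. Put $\lambda=\min\{\Lambda,m-2\}$. Then $\lambda\geq\max\{7,\Lambda-2\}$ and $\omega<4/(\lambda+1)$, so
\begin{equation}\label{eq:omega}
\omega<\frac12\qquad\text{and}\qquad\omega<\frac4{\Lambda-1}.
\end{equation}
If $k\leq\ell$, then $m\geq4k(k+1)\geq4(2k+2)$ and $\ell-k-2=m-(2k+2)$. If $k>\ell$, then $m\geq4\ell(\ell-1)\geq4(2\ell-2)$ and $k-\ell+2=m-(2\ell-2)$. In both cases
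\begin{equation}\label{eq:far}
\abs{k-\ell+2}\geq 3m/4.
\end{equation}
We claim that every row satisfies \eqref{eq:cone} with
\[
\theta=\frac{2(k+1)}{k-\ell+2}.
\]
When $D>0$, inequality \eqref{eq:cone} says that a certain seminorm is at most the linear function $D$. This property is preserved by positive linear combinations, so it suffices to check the three types of Lemma~\ref{lem:generators}.

\emph{Type} (I). Here $s=0$, and \eqref{eq:cone} follows from \eqref{eq:ratios} and
\begin{equation}\label{eq:typeI}
1-\lambda\frac{m-2}{m^2}-\omega=\frac{\lambda(m-1)(m-2-\lambda)}{m^2(\lambda+1)}\geq0.
\end{equation}

\emph{Type} (II). Here
\[
\theta s=2(k+1)-\frac{4(k+1)}{k-\ell+2}.
\]
If $k>\ell$, then $0<\theta s<2k<2D$. So $(D-\theta s)^2\leq D^2$, and \eqref{eq:cone} follows from \eqref{eq:ratios} and \eqref{eq:typeI}. If $k\leq\ell$, then $m\geq8(k+1)$. By \eqref{eq:far}, $2k+2<\theta s\leq2k+2+\frac23$, while $k+\frac23\leq D<k+1$. Thus $\abs{D-\theta s}\leq k+2$. Since $\lambda\sigma^2\leq(k-1)^2$, we obtain from \eqref{eq:omega} that
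\[
\lambda\sigma^2+\omega(D-\theta s)^2\leq(k-1)^2+\frac{4(k+2)^2}{4k^2+4k-1}<(k-1)^2+3\leq k^2<D^2.
\]

\emph{Type} (III). Our choice of $\theta$ gives
\[
D-\theta s=\frac{m}{k-\ell+2}(\zeta-\xi).
\]
By \eqref{eq:omega} and \eqref{eq:far}, the left side of \eqref{eq:cone} is at most $4\xi\zeta+\frac89(\zeta-\xi)^2\leq D^2$.

This proves the claim, and Lemma~\ref{lem:shift}(2) yields $d\geq m(\lambda+1)/(m+\lambda)$. For $\lambda=m-2$ this would read $d\geq m/2$. Hence $\lambda=\Lambda$, and the inequality rearranges to $\Lambda(m-d)\leq m(d-1)$.
\end{proof}

Since $m>2d$, the conclusion of Theorem~\ref{thm:main} implies that
\begin{equation}\label{eq:simple}
\Lambda<2(d-1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
(1) If $\Cu(k,d)>2d$, there is a family of size $m=2d+1$. Then $\ell-1=2d-k\geq1$, so $\Lambda\geq4g(g+1)\geq2(d-1)$. This contradicts \eqref{eq:simple}.

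(2) Now $m=2d$ and $h=g\geq2$, so $\Lambda>m+4\geq m^2/(m-2)$. By \eqref{eq:ratios}, every row of $A=[x_i^*(x_j)]$ has $\sigma^2/D^2\leq(m-2)/m^2$. The right side of Lemma~\ref{lem:shift}(1) is therefore at least $m/2=d$, so equality holds in every row.

It follows that row $i$ involves only type (I). It is thus a positive multiple of $e_i-\sum_{j\neq i}p_je_j$, with $p_j\geq0$ and $\sum p_j=1$. For this vector $\sigma^2/D^2=(n\sum p_j^2-1)/m^2$, so some $p_j$ equals $1$. Hence row $i$ is $\norm{x_i}(e_i-e_{\pi(i)})$ for some $\pi(i)\neq i$. A $k$-set containing $i$ but not $\pi(i)$ shows that $\norm{x_i}=1$.

Now \eqref{eq:rank} for $A$ gives $\rank A=d$ and holds with equality, so $Pe_i=\frac12(e_i-e_{\pi(i)})$. As $P$ is symmetric, $\pi$ is an involution, and columns $i$ and $\pi(i)$ of $A$ sum to zero. Since $\rank A=d$, the $x_i$ span the space and the $x_i^*$ span its dual. Therefore $x_{\pi(i)}=-x_i$, and one vector from each pair gives a basis.

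(3) If $m>2d\geq2k$, then $\Lambda=4k(k+1)$, and Theorem~\ref{thm:main} says that $m(\Lambda+1-d)\leq\Lambda d$.
\end{proof}

\section{The Pr\'ekopa--Leindler inequality and large \texorpdfstring{$k$}{k}}\label{sec:volume}
We need the following special case of the inequality in the title (see \cite{Ball}).

\begin{plineq}
If $\varphi$ is a linear functional on $\R^r$ and $S,S'\subset\R^r$ are bounded open sets, then
$\int_{(S+S')/2}e^\varphi\geq\bigl(\int_Se^\varphi\int_{S'}e^\varphi\bigr)^{1/2}$.
\end{plineq}

The next lemma is a variant of an inequality of Milman and Pajor \cite{MP}, in which the origin is the centroid of $K$ and $\varphi=0$. We adapt the entropy argument of Huang, Slomka, Tkocz and Vritsiou \cite{HSTV}.

\begin{lemma}\label{lem:MP}
Let $K\subset\R^r$ be a convex body with the origin in its interior. Then $\int_Ke^\varphi\leq2^r\vol(K\cap-K)$ for some linear functional $\varphi$.
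\end{lemma}
\begin{proof}
The integral $\int_Ke^\varphi$ tends to infinity with $\varphi$, so it attains its minimum $Z$ at some $\varphi$. Differentiation shows that the probability density $p=e^\varphi/Z$ on $K$ has mean $0$. The midpoint of two independent points with density $p$ also has mean $0$, and its density on $K$ is
\[
q(z)=2^rZ^{-2}e^{2\varphi(z)}v(z),\qquad\text{where } v(z)=\vol\bigl(K\cap(2z-K)\bigr).
\]
By the Brunn--Minkowski inequality, $\log v$ is concave. Two applications of Jensen's inequality give
\[
0\leq\int q\log\frac qp=\log\frac{2^r}{Z}+\int q\log v\leq\log\frac{2^r}Z+\log v(0).\qedhere
\]
\end{proof}

The device of splitting the family into two halves in the following proof is taken from \cite{Sw96,Sw}.

\begin{proof}[Proof of Theorem~\ref{thm:large}(3)]
Let $k\geq 6d\,4^d$ and $m=k+2$. Suppose that $A$ is a $k$-admissible $m\times m$ matrix with unit diagonal and rank $r\leq d$. Write the sum of row $i$ as $1-\delta_i$. The complement of a $k$-set is a pair, so
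\begin{equation}\label{eq:pairs}
a_{ij}+a_{ij'}\geq-\delta_i\quad(j\neq j'),\qquad a_{ij}\leq1-\delta_i\quad(j\neq i).
\end{equation}
Thus any two or more entries of row $i$ have mean at least $-\delta_i/2$. In particular $-\delta_i=\sum_{j\neq i}a_{ij}\geq-(m-1)\delta_i/2$, so $\delta_i\geq0$.

Put $\eta=d/m<1$, $\eta_i=\max\{\delta_i,\eta\}$ and $N_i=\{j: a_{ij}>1-\eta_i\}$. We claim that $\abs{N_i}\leq d$. If $\delta_i\geq\eta$, then $N_i=\{i\}$ by \eqref{eq:pairs}. Otherwise let $u=\abs{N_i}-1$. The entries indexed by $N_i$ are positive, so $u\leq k-2$ and at least three entries remain. Hence
\[
0\geq\sum_{j\neq i}a_{ij}\geq u(1-\eta)-(m-1-u)\eta/2.
\]
This gives $u\leq u(2-\eta)\leq(m-1)\eta<d$, as claimed.

Let $x_1,\dots,x_m$ be the columns of $A$, let $V\subseteq\R^m$ be their span, and let $\bar x$ be their mean. Its $i$-th coordinate is at most $1/m\leq\eta_i/d$. All volumes are taken in $V$. Define
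\[
Q=\{y\in V:\abs{y_i}<\eta_i/2\text{ for all }i\},\qquad Q_j=x_j-\bar x+Q.
\]
If $Q_i$ meets $Q_j$, then $j\in N_i$. So no point lies in more than $d$ of the sets $Q_j$.

Let $K$ be the closed convex hull of all the sets $(Q_j+Q_{j'})/2$ with $j\neq j'$. Averaging shows that $Q\subseteq K$. By \eqref{eq:pairs}, each $y\in K$ satisfies $y_i\geq-(1+1/d)\eta_i$ for all $i$. Thus $K\cap-K$ lies in the closure of $2(1+1/d)Q$, and Lemma~\ref{lem:MP} provides a linear functional $\varphi$ with
\[
\int_Ke^\varphi\leq4^r(1+1/d)^r\vol Q\leq e\,4^d\vol Q.
\]
Since $\sum_j\varphi(x_j-\bar x)=0$, there are disjoint sets $T,T'\subseteq[m]$ of size $\lfloor m/2\rfloor$ with $\sum_{j\in T\cup T'}\varphi(x_j-\bar x)\geq0$. Let $S=\bigcup_{j\in T}Q_j$ and $S'=\bigcup_{j\in T'}Q_j$. By Jensen's inequality,
\[
\int_Se^\varphi\geq\frac1d\sum_{j\in T}\int_{Q_j}e^\varphi\geq\frac{\abs T\vol Q}{d}\exp\Bigl(\frac1{\abs T}\sum_{j\in T}\varphi(x_j-\bar x)\Bigr),
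\]
and similarly for $S'$. As $(S+S')/2\subseteq K$, the Pr\'ekopa--Leindler inequality gives $\int_Ke^\varphi\geq\lfloor m/2\rfloor\vol(Q)/d$. Hence $k<2\lfloor m/2\rfloor\leq2ed\,4^d<6d\,4^d$, a contradiction.
\end{proof}

\section{The balancing conditions and the hypersimplex}\label{sec:balance}
\begin{lemma}\label{lem:hypersimplex}
Let $T$ be a finite set, and let $w\in(0,1)^T$ have integer coordinate sum $p\geq1$. Then $w$ is a convex combination of the indicator vectors of all $p$-subsets of $T$ with every coefficient positive. These indicator vectors span $\R^T$.
\end{lemma}
\begin{proof}
They are the vertices of the polytope $\{y\in[0,1]^T:\sum y_j=p\}$, and $w$ lies in its relative interior. Since $1\leq p<\abs T$, their span contains all $e_j-e_{j'}$ and a vector with non-zero sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
Suppose that $x_1,\dots,x_m$ is such a family with $m\geq\max\{k,d\}+2$. It is also $(m-k)$-collapsing, so we may assume that $2\leq k\leq m/2$. As $m\geq d+2$, there is a non-zero $v\in\R^m$ with $\sum v_j=0$ and $\sum v_jx_j=0$. Scale it so that $v_i=1=\max_j\abs{v_j}$ for some $i$, and put
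\[
w_j=\frac{k-1}{m}(1-v_j).
\]
Then $0\leq w_j<1$, $w_i=0$, $\sum w_j=k-1$ and $\sum w_jx_j=0$. Let $T$ be the support of $w$. By Lemma~\ref{lem:hypersimplex}, $x_i$ is a convex combination, with positive coefficients, of all the points $x_i+\sum_{j\in I}x_j$, where $I$ is a $(k-1)$-subset of $T$. These points lie in the unit ball and $\norm{x_i}\geq1$. By strict convexity they all equal $x_i$. So $\sum_{j\in I}x_j=0$ for all such $I$. The last part of the lemma now gives $x_j=0$ for $j\in T$, a contradiction.
\end{proof}

For $k=3$ we use a classical result (see \cite{Davis}).

\begin{steinitz}
If the origin is interior to the convex hull of a subset of $\R^r$, then it is interior to the convex hull of at most $2r$ of its points.
\end{steinitz}

\begin{proof}[Proof of Theorem~\ref{thm:weak} for $k=3$]
Suppose that $x_1,\dots,x_m$ is a weakly balanced $3$-collapsing family of unit vectors with $m>2d\geq4$. We work in its linear span, where the origin is interior to its convex hull. By Steinitz's theorem this remains true after some $x_i$ is deleted. Put $T=[m]\setminus\{i\}$. Then the $x_j$ with $j\in T$ span the space, and $\sum_{j\in T}w_jx_j=0$ for some $w_j>0$ with $\sum_{j\in T}w_j=2$.

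If $w_p\geq1$ for some $p\in T$, then
\[
1\leq w_p=-\sum_{j\in T\setminus\{p\}}w_jx_p^*(x_j)\leq2-w_p\leq1.
\]
This forces $x_p^*(x_j)=-1$ for all $j\in T\setminus\{p\}$. There are at least three such $j$, which contradicts the $3$-collapsing condition. Hence $w\in(0,1)^T$.

For distinct $j,j'\in T$ we have $x_i^*(x_j+x_{j'})\leq0$, because $\norm{x_i+x_j+x_{j'}}\leq1$. By Lemma~\ref{lem:hypersimplex}, a combination of all these numbers with positive coefficients equals $x_i^*(\sum w_jx_j)=0$. So they all vanish, and by the same lemma $x_i^*(x_j)=0$ for every $j\in T$. This is impossible, since $x_i$ lies in the span of these vectors.
\end{proof}

\section{Lower bounds from Hadamard matrices and codes}\label{sec:lower}
By Lemma~\ref{lem:matrix}(3), it suffices to construct admissible matrices of small rank. Any matrix with unit diagonal and all other entries in $[-1/k,0]$ is $k$-admissible. The vectors in the next proof form a Steiner equiangular tight frame \cite{GS,FMT}. The two choices of signs that we use are of the kinds studied in \cite{FJMPW}.

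\begin{proof}[Proof of Theorem~\ref{thm:hadamard}]
Let $v=2t$. Normalise a Hadamard matrix of order $v$ so that its first column is $\one$, and delete that column. The rows are now $v$ vectors in $\{\pm1\}^{v-1}$ with sum $0$ and mutual inner products $-1$. Index the coordinates of $\R^{\binom v2}$ by the edges of the complete graph $K_v$. For each vertex, place a copy of these $v$ vectors on the incident edges. The Gram matrix $G$ of the resulting $v^2$ vectors has diagonal entries $v-1$, other entries $\pm1$, and row sums $0$. Let $E=\left[\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right]$.

\emph{Small $k$.} Fix a perfect matching of $K_v$. Each vector has exactly one non-zero coordinate on the matching. Change the signs of the vectors so that this coordinate is $1$, and let $G'$ be the new Gram matrix. Some linear functional is now $1$ on all the vectors, so $A'=(G'-J)/(v-2)$ has rank at most $\binom v2$. It has unit diagonal, and its other entries are $0$ or $-1/(t-1)$. So it is $k$-admissible for $2\leq k\leq t-1$.

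For $k=t-1$ this gives the lower bound in (2), and Theorem~\ref{thm:range}(3) gives the matching upper bound. The direct sum of $A'$ with $d-\binom v2$ copies of $E$ shows that $\Cu(k,d)\geq2d+v$ for $k<t$ and $d\geq2t^2$.

\emph{Large $k$.} For $k\geq2d$ use \eqref{eq:trivial}. If $2d-t<k<2d$, then $k=2d+1-\ell$ with $2\leq\ell\leq t$. Put $c=(\ell-1)/(v^2-\ell+1)\in(0,1)$. Let $A$ be the direct sum of $G+cJ$, the $1\times1$ matrix $[1]$, and $d-2t^2$ copies of $E$. It has order $2d+1$ and rank at most $\binom v2+2+d-2t^2\leq d$.

Only the rows $a$ through the first block need checking. Such a row has sum $v^2c$, diagonal entry $a_i=v-1+c$, and all other entries in $[c-1,c+1]$. Any $\ell$ of its entries therefore have a sum between $\ell c-\ell$ and $\ell c+v+\ell-2$. Since $(v^2-\ell)c=\ell-1-c$, every $k$-set $I$ satisfies
\[
-a_i=-(v-1+c)\leq a(I)\leq2\ell-1-c\leq a_i.
\]
Thus $A$ is $k$-admissible. The last assertion of (1) now follows from Theorem~\ref{thm:range}(1).
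\end{proof}

Theorem~\ref{thm:range}(3) is also attained for $k=2$. There are strongly regular graphs with parameters $(36,14,4,6)$, $(126,50,13,24)$ and $(176,70,18,34)$ \cite{BvM}. In their adjacency matrices $M$ the eigenvalue $2$ has multiplicity $21$, $105$ and $154$, respectively. Subtracting $M/2$ from the identity matrix gives
\[
\Cu(2,15)=36,\qquad\Cu(2,21)=126,\qquad\Cu(2,22)=176.
\]
By Theorem~\ref{thm:range}(1), $\Cu(2,d)=2d$ for $d\leq13$.

\begin{lemma}\label{lem:code}
Consider $m\geq4$ words in $[q_1]\times\dots\times[q_w]$ with mutual Hamming distances at least $\Delta>0$. Let $b_{ij}$ be the number of positions in which words $i$ and $j$ agree. Suppose that
\[
\sum_{j\neq i}b_{ij}\leq(m-3)\Delta/2\quad\text{for all }i.
\]
Then $\Cu(m-2,d)\geq m$ for all $d\geq1+\sum_p(q_p-1)$.
\end{lemma}
\begin{proof}
Let $b$ be row $i$ of $[b_{ij}]$. Put $c=\sum_{j\neq i}b_j/(m-3)\leq\Delta/2$ and $a=b-c\one$. Then $a_i=w-c>0$. If $I=[m]\setminus\{j,j'\}$ with $j\neq j'$, then
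\[
a(I)=a_i-b_j-b_{j'}\qquad\text{and}\qquad0\leq b_j+b_{j'}\leq2w-\Delta\leq2a_i.
\]
So these rows $a$ form an $(m-2)$-admissible matrix. As a function on the words, each row is a sum of functions of single positions. Such sums form a space of dimension at most $1+\sum_p(q_p-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}(1) and (2)]
(1) Let $d\leq6$. Theorem~\ref{thm:range}(1) covers $k\leq2d-2$. Suppose that $k\geq2d-1$ and that there is a family of size $m=k+2$. As $\Lambda>8$, inequality \eqref{eq:simple} forces $d=6$. Theorem~\ref{thm:main} then gives $8(k+1)(k-4)\leq5(k+2)(k-1)$, that is, $3k^2-29k-22\leq0$. This is false for $k\geq11$.

For $d\geq7$, apply Lemma~\ref{lem:code} with $\Delta=1$ to all $m=4d-12$ words of $[4]\times[d-3]$. Here $\sum_{j\neq i}b_{ij}=d-1\leq(4d-15)/2$.

(2) For $k\leq2d-2$ use \eqref{eq:trivial}, so let $2d<m=k+2\leq1.15^d+2$. Put $w=\lfloor(d-1)/7\rfloor$, $\delta=0.251$ and $\Delta=\delta w$. In $\mathbb Z_8^w$, take a maximal union $U$ of cosets of the subgroup of constant words with all mutual distances at least $\Delta$. If a word has distance at least $\Delta$ from $U$, then so does its whole coset. Hence the balls of radius $\Delta$ about the words of $U$ cover $\mathbb Z_8^w$. Each ball has at most
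\[
\bigl(7^\delta\delta^{-\delta}(1-\delta)^{-(1-\delta)}\bigr)^w<2.9^w
\]
elements, so $\abs U>2.75^w$. Since $1.15^7<2.7$, we have $\abs U\geq m$ for large $d$.

Choose $m$ words of $U$ from $\lceil m/8\rceil$ cosets. Each symbol occurs at most $\lceil m/8\rceil$ times in each position. Therefore $\sum_{j\neq i}b_{ij}\leq wm/8\leq(m-3)\Delta/2$ once $m\geq753$, and Lemma~\ref{lem:code} applies.
\end{proof}

\section{Almost orthogonal vectors and graph decompositions}\label{sec:welch}
We generalise the Steiner construction \cite{GS,FMT}. The blocks of the Steiner system become copies of a Johnson graph, and the single coordinate carried by a block becomes a space of simplicial boundaries. The required designs come from \cite{Wilson}.

\begin{wilson}
Let $H$ be a regular graph of degree $\Delta\geq1$. If $v$ is sufficiently large, $\Delta$ divides $v-1$, and the number of edges of $H$ divides $\binom v2$, then the edges of $K_v$ can be partitioned into copies of $H$.
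\end{wilson}

\begin{proof}[Proof of Theorem~\ref{thm:welch}]
Applying \eqref{eq:rank} to a Gram matrix gives $d\geq m/(1+m\kappa^2)$, that is, $\kappa^2\geq1/d-1/m$. For the upper bound we may pass to a subsequence on which $m/d\to\rho\in(1,\infty]$.

Suppose that $\rho=\infty$. For each prime $q\geq3$, a construction of Alon \cite[Lemma 50 with $s=2$]{Sw} shows that $\kappa(q^3,q^2-q)\leq1/(q-1)$. The largest prime $q\leq\sqrt d$ satisfies $q\sim\sqrt d$, and $q^3\geq m$ for large $d$. This gives the result.

Now let $\rho<\infty$, and fix positive integers $p<q$ with $q/p>\rho$. For each $p$-set $S=\{s_1<\dots<s_p\}\subseteq[q]$, let
\[
\phi_S=p^{-1/2}\,\partial S=p^{-1/2}\sum_{i=1}^p(-1)^{i-1}e_{S\setminus\{s_i\}},
\]
where the $(p-1)$-subsets of $[q]$ index an orthonormal basis. These are $N=\binom qp$ unit vectors. Since $\partial\partial(S\cup\{q\})=0$ for $q\notin S$, their span $W$ is spanned by the $\phi_S$ with $q\in S$. Hence $\dim W\leq Np/q$. Let $H$ be the graph on the $p$-sets in which $S$ and $S'$ are adjacent when $\abs{S\cap S'}=p-1$. It is regular of degree $\Delta=p(q-p)$. For $S\neq S'$, the inner product $\ipr{\phi_S}{\phi_{S'}}$ is $\pm1/p$ if $S$ and $S'$ are adjacent, and $0$ otherwise.

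Let $r$ be the largest multiple of $N$ with $(\Delta r+1)rp/q\leq d$, and put $v=\Delta r+1$. For large $d$, Wilson's theorem partitions the edges of $K_v$ into $vr/N$ copies of $H$, with each vertex in exactly $r$ copies. Take the orthogonal direct sum of one copy of $W$ for each copy of $H$. Its dimension is at most $vrp/q\leq d$. In each copy of $H$ that contains it, a vertex $x$ of $K_v$ corresponds to a set $S$, and thus to the vector $\phi_S$ in that summand. This gives orthonormal vectors $\phi_{x,1},\dots,\phi_{x,r}$.

Let $[\eps_{ij}]$ be a Hadamard matrix of order $r'\leq r$ with $r'\sim r$, and define
\[
u_{x,i}=\frac1{\sqrt{r'}}\sum_{j=1}^{r'}\eps_{ij}\phi_{x,j}\qquad(x\in[v],\ i\in[r']).
\]
For fixed $x$ these vectors are orthonormal. For $x\neq y$, only the copy of $H$ that contains the edge $xy$ can contribute to $\ipr{u_{x,i}}{u_{y,i'}}$. So this inner product has absolute value at most $1/(pr')$. Since $d\sim vrp/q\sim p^2r^2(1-p/q)$, the number of vectors is $vr'\sim dq/p$, which exceeds $m$ for large $d$. Therefore
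\[
\kappa(m,d)\leq\frac1{pr'}\sim\sqrt{\frac{1-p/q}{d}}.
\]
Finally, $q/p$ may be taken arbitrarily close to $\rho$.
\end{proof}

Almost orthogonal vectors were turned into collapsing families in \cite{FLM} and \cite[Lemma 48]{Sw}, using inner products of size about $1/(2k)$. The next lemma needs only $1/(2h)$, and it makes the family weakly balanced.

\begin{lemma}\label{lem:weak}
Let $4\leq k\leq m-2$, $d\geq3$ and $m\geq2h+4$. If $\kappa(m-2,d-2)<1/(2h+2)$, then $\CWu(k,d)\geq m$.
\end{lemma}
\begin{proof}
Take $m-2$ unit vectors that attain $\kappa(m-2,d-2)$, and choose their signs so that their sum is as short as possible. Then the off-diagonal entries in each row of their Gram matrix $G$ have sum at most $0$. The matrix
\[
B=\frac{(2h+2)G-J}{2h+1}
\]
has rank at most $d-1$ and unit diagonal. Its other entries lie in the open interval $(-\frac2{2h+1},0)$. The sum $s$ of any row $b$ satisfies
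\begin{equation}\label{eq:rowsum}
1-\frac{2(m-3)}{2h+1}\leq s\leq1-\frac{m-3}{2h+1}\leq0.
\end{equation}
We define a linear map $b\mapsto a$ from $\R^{m-2}$ to $\R^m$ that sends row $i$ of $B$ into $R_i$, and whose image is orthogonal to $z=(1,\dots,1,\tau,\tau)$ for some $\tau>0$. Appending the rows $e_{m-1}-e_m$ and $e_m-e_{m-1}$ then gives a $k$-admissible matrix $A$ of rank at most $d$ with $Az=0$. Lemma~\ref{lem:matrix}(3) completes the proof.

\emph{Case 1: $h=k$.} Let $a=(b,-\frac s{2\tau},-\frac s{2\tau})$, which is orthogonal to $z$. As $k\geq4$, every $k$-set contains an off-diagonal position of $b$. So every sum of $k$ entries of $(b,0,0)$ lies strictly between $-1$ and $1$. Hence, for sufficiently large $\tau$, we have $a\in R_i$ for all $i$.

\emph{Case 2: $h=\ell$.} Put $\beta=s/(k-3)$ and $b'=(b,\beta,\beta)$. By \eqref{eq:rowsum},
\[
0\leq-s\leq\frac{2k-7}{2\ell+1}<\frac{k-3}{\ell}.
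\]
So all off-diagonal entries of $b'$ lie in $[-1/\ell,0]$. The sum of $b'$ is $s'=(k-1)\beta\leq0$. Let $a=b'-(s'/k)\one$. For every $k$-set $I$,
\[
\abs{a(I)}=\abs{b'([m]\setminus I)}\leq1\leq a_i.
\]
Finally,
\[
\ipr az=\frac{\beta}{k}\bigl(2\tau+k(k-3)-(k-1)(m-2)\bigr),
\]
which vanishes for $2\tau=(k-1)(m-2)-k(k-3)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak} for $k\geq4$]
Let $\delta=1/(2k+2)$. For large $d$, a greedy construction \cite[Lemma 49]{Sw} gives at least $(1+\delta^2/2)^{d-1}$ unit vectors in $\ell_2^{d-2}$ whose mutual inner products have absolute value less than $\delta$. Apply Lemma~\ref{lem:weak} with $h=k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymptotic}]
By \eqref{eq:trivial}, it suffices to bound $\Cu$ from above and $\CWu$ from below.

(1) The upper bound is Theorem~\ref{thm:range}(3). For the lower bound, fix $\rho$ with $1<\rho<4c^2/(4c^2-1)$ and let $m=\lfloor\rho d\rfloor$. Then $1-1/\rho<1/(4c^2)$. By Theorem~\ref{thm:welch}, $\kappa(m-2,d-2)<1/(2k+2)$ for large $d$. Lemma~\ref{lem:weak} gives $\CWu(k,d)\geq m$.

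(2) Put $L=\frac12\sqrt{kd/(k-d)}$, which has order $\sqrt d$. Let $m=\min\{\Cu(k,d),2k\}$. We claim that $m-k\leq L+1$. This is clear if $m\leq k+1$. If $m\leq2d$, then $k\leq2d$ and $m-k\leq\sqrt{d/2}\leq L$. Otherwise Theorem~\ref{thm:main} applies with $h=\ell$ and gives
\[
4(\ell-1)^2<\frac{m(d-1)}{m-d}<\frac{kd}{k-d}=4L^2.
\]
This proves the claim. For large $d$ we have $L+1<k$, so $\Cu(k,d)=m\leq k+L+1$.

For the lower bound, fix $\eps\in(0,1)$ and let $\ell=\lfloor(1-\eps)L\rfloor$ and $m=k+\ell$. By Theorem~\ref{thm:welch}, $\kappa(m-2,d-2)\sim1/(2L)$. Hence $\kappa(m-2,d-2)<1/(2\ell+2)$ for large $d$, and Lemma~\ref{lem:weak} gives $\CWu(k,d)\geq k+\ell$.
\end{proof}

\end{document}
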